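\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{lemmaA}{Lemma}
\renewcommand{\thelemmaA}{A.\arabic{lemmaA}}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{{\rm H}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\LL}{{\mathfrak L}}
\newcommand{\Att}{{\mathfrak A}}
\newcommand{\pt}{\partial_t}
\newcommand{\ptt}{\partial_{tt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Regular attractors in viscoelasticity]
{Regular attractors for nonlinear viscoelastic\\
equations with memory: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

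\begin{document}

\begin{abstract}
We consider, on a bounded domain of $\R^3$ and in the history space setting, the equation
$$|\pt u|^\rho\ptt u-\Delta\ptt u-\Delta\pt u-(1+\kappa)\Delta u
+\int_0^\infty\mu(s)\Delta u(t-s)\,\dd s+f(u)=h,$$
where $\kappa$ is the mass of $\mu$ and $f$ grows at most like a quintic.
Conti, Marchini and Pata proved that its solution semigroup has a global attractor
of optimal regularity when $\rho\in[0,4)$.
We deduce both existence and regularity from one estimate on the solution itself,
with no nonlinear auxiliary problems and no bootstrap.
The proof also covers the endpoint $\rho=4$, which they left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model system}
Let $\Omega\subset\R^3$ be a smooth bounded domain and let $\rho\in[0,4]$.
We deal with the system
\begin{equation}
\label{SYS}
\begin{cases}
\displaystyle
|\pt u|^\rho\ptt u-\Delta\ptt u-\Delta\pt u-\Delta u
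-\int_0^\infty\mu(s)\Delta\eta(s)\,\dd s+f(u)=h,\\
\pt\eta=-\partial_s\eta+\pt u,
\end{cases}
\end{equation}
for the displacement $u(t)$ and the Dafermos history variable $\eta^t(s)$, $s>0$,
which stands for $u(t)-u(t-s)$ (see \cite{DAF}).
Both unknowns vanish on $\partial\Omega$, and $\eta$ vanishes at $s=0$.

The force $h\in L^2(\Omega)$ does not depend on time. The function $f$ satisfies $f(0)=0$ and,
for all $x,y\in\R$,
\begin{align}
\label{GROW}
|f(x)-f(y)|&\leq c|x-y|(1+|x|^4+|y|^4),\\
\label{DISS1}
f(y)y&\geq F(y)-\frac{\lambda_1}2(1-\nu)y^2-m_f,\\
\label{DISS2}
F(y)&\geq-\frac{\lambda_1}2(1-\nu)y^2-m_f.
\end{align}
Here $F$ is the primitive of $f$ with $F(0)=0$, $\lambda_1$ is the least Dirichlet
eigenvalue of $-\Delta$, $m_f\geq0$ and $\nu>0$. Since lowering $\nu$ weakens the
assumptions, we take $\nu\leq1$.

The kernel $\mu\geq0$ is nonincreasing and piecewise absolutely continuous
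on $\R^+=(0,\infty)$, its integral $\kappa\geq0$ is finite, and there is $\Theta>0$ with
\begin{equation}
\label{KER}
\int_s^\infty\mu(\sigma)\,\dd\sigma\leq\Theta\mu(s),\qquad s>0.
\end{equation}
These assumptions on $h$, $f$ and $\mu$ are exactly those of \cite{CMP}.

\subsection{Earlier contributions}
The study of energy decay for the Volterra form of \eqref{SYS} goes back to \cite{CCF}.
Ara\'ujo, Ma and Qin \cite{AMQ} found a global attractor for $\rho\in(1,2]$,
at most cubic $f$ and a smaller class of kernels.
Conti, Marchini and Pata showed in \cite{WP} that \eqref{SYS} generates a
semigroup $S(t)$ for every $\rho\in[0,4]$, and in \cite{CMP} that $S(t)$ has
a global attractor of optimal regularity if $\rho<4$.
The equation without the damping $-\Delta\pt u$, which we do not consider,
was later treated in \cite{CMMS}, again for $\rho<4$.

The proof in \cite{CMP} has four stages. A perturbed energy functional gives an absorbing set.
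The solution is then split by means of two nonlinear auxiliary systems, and an estimate in a
fractional space, combined with a compactness lemma from \cite{PZU}, gives the attractor.
A second splitting and the abstract theorem of \cite{CP} provide
$\sigma=\min\{\frac13,\frac{4-\rho}2\}$ extra derivatives on the attractor.
Finally, a third splitting is iterated, with a gain of $\sigma$ derivatives each time.
The number of iterations is unbounded as $\rho\to4$, and nothing is gained at $\rho=4$.

\subsection{The result}
We give a short proof of the main theorem of \cite{CMP}, endpoint included.
The spaces in the statement are defined in Section~\ref{SecFS}.

\begin{theorem}
\label{MAIN}
Assume \eqref{GROW}--\eqref{KER}, $h\in L^2(\Omega)$ and $\rho\in[0,4]$.
Then the semigroup $S(t)$ on $\HH$ has a global attractor, and the attractor is bounded in $\HH^1$.
\end{theorem}

To our knowledge, the case $\rho=4$ is new. The argument rests on three observations.

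\begin{itemize}
\item The residual $-\Delta u+f(u)-h$ of the stationary equation is square
integrable in time. This yields the absorbing set. It also shows that the part of $u$ above a
high level is small in $L^6$, up to an error which is square integrable in time.
\smallskip
\item Apart from terms bounded in $L^2$, the two nonlinearities have the form $pu^2$ and
$q(\pt u)^2$, with $p$ and $q$ small in $L^2$ on time average.
By Agmon's inequality, such terms grow only linearly with the $H^2$-norm.
\smallskip
\item The linear bound persists when the extra derivative is capped at a frequency $n$.
The capped norm is finite for every solution, so the Gronwall lemma applies to it directly.
The resulting estimate gives compactness and optimal regularity together.
\end{itemize}

\smallskip
Besides textbook material, we use only the well-posedness theorem of \cite{WP},
which is needed to define $S(t)$. No result proved in \cite{CMP} is used.

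Several ingredients have precedents. Dissipation integrals are a familiar route to the regularity of
attractors, see e.g.\ Pata and Zelik \cite{PZ}. Writing a critical coefficient as
a small term plus a bounded one is the device of Brezis and Kato \cite{BK},
and the test function in Lemma~\ref{TAIL} is Stampacchia's \cite{ST}.
Closest to the second observation is Khanmamedov's \cite[Lemma 4.1]{KH} on the strongly
damped wave equation. There the data are regular, and smallness comes from
compactness proved beforehand.
The capped norm is a rescaled form of Peetre's $K$-functional (see \cite{BL}),
and similar multipliers underlie the $I$-method \cite{CKSTT}.
It does the job that repeated splitting of the solution does in \cite{CP}.

\subsection*{Plan of the paper}
Section~\ref{SecFS} fixes the notation. The dissipation integral is obtained in
Section~\ref{SecDI} and the absorbing set in Section~\ref{SecABS}.
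The main results are stated in Section~\ref{SecMR} and proved in
Sections~\ref{SecKEY} and~\ref{SecATT}. Two facts on linear semigroups are proved in the Appendix.

\section{Functional Setting}
\label{SecFS}

\noindent
Let $A=-\Delta$ with domain $H^2(\Omega)\cap H^1_0(\Omega)$. We write
$\Hs^r={\rm Dom}(A^{r/2})$, with inner product $\la\cdot,\cdot\ra_r$ and norm
$\|u\|_r=\|A^{r/2}u\|_{L^2}$, and
$$\M^r=L^2_\mu(\R^+;\Hs^{1+r}),\qquad \HH^r=\Hs^{1+r}\times\Hs^{1+r}\times\M^r.$$
Only integer values of $r$ occur, and the index $0$ is dropped. The symbol $\la\cdot,\cdot\ra$
also denotes the duality between $\Hs^{-1}$ and $\Hs^1$. We use the embeddings
$\Hs^1\subset L^6(\Omega)$ and $L^{6/5}(\Omega)\subset\Hs^{-1}$, and Agmon's inequality
\begin{equation}
\label{AGMON}
\|w\|_{L^\infty}^2\leq c\|w\|_1\|w\|_2,\qquad w\in\Hs^2.
\end{equation}
An element $v\in\Hs^1$ is identified with the constant function $s\mapsto v$ in $\M$.
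For $\eta\in\M$ we put $\bar\eta=\int_0^\infty\mu(s)\eta(s)\,\dd s$, so that
$$\la v,\eta\ra_\M=\la v,\bar\eta\ra_1,\qquad \|\bar\eta\|_1\leq\sqrt\kappa\,\|\eta\|_\M.$$

Let $\Sigma(t)$ be the strongly continuous semigroup of right translations on $\M$:
$[\Sigma(t)\eta](s)$ equals $\eta(s-t)$ for $s>t$ and $0$ otherwise.
Its generator is denoted by $T$. We have
$$\|\Sigma(t)\eta\|_\M^2=\int_0^\infty\mu(s+t)\|\eta(s)\|_1^2\,\dd s.$$
This quantity does not exceed $\|\eta\|_\M^2$, and by \eqref{KER} its integral over $t>0$
does not exceed $\Theta\|\eta\|_\M^2$. Hence Lemma~\ref{DATKO} provides $\delta>0$ such that
\begin{equation}
\label{SHIFT}
\|\Sigma(t)\eta\|_\M\leq2\e^{-\delta t}\|\eta\|_\M.
\end{equation}

\subsection*{Notation}
Initial data are taken in a ball $\|z\|_\HH\leq R$ of arbitrary radius.
The letter $c$ denotes positive constants depending only on $\Omega,\rho,f,h,\mu$,
while $C$ may also depend on $R$. Neither depends on $z$, on $t$, or on the
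parameters $n$ and $k$ introduced later.

\section{The Dissipation Integral}
\label{SecDI}

\noindent
We introduce the residual
$$G(u)=Au+f(u)-h.$$
By \eqref{GROW} and the H\"older inequality, $G:\Hs^1\to\Hs^{-1}$ is Lipschitz continuous on bounded sets.
System \eqref{SYS} takes the form
\begin{equation}
\label{EQ}
\begin{cases}
|\pt u|^\rho\ptt u+A\ptt u+A(\pt u+\bar\eta)+G(u)=0,\\
\pt\eta=T\eta+\pt u.
\end{cases}
\end{equation}

\begin{theorem}[\cite{WP}]
\label{WELL}
For $\rho\in[0,4]$, system \eqref{EQ} generates a semigroup $S(t)$ on $\HH$,
and $(t,z)\mapsto S(t)z$ is continuous. For $z=(u_0,v_0,\eta_0)$, the solution
$S(t)z=(u(t),\pt u(t),\eta^t)$ has $\ptt u\in L^\infty_{\rm loc}([0,\infty);\Hs^1)$,
the first equation holds in $\Hs^{-1}$ for almost every $t$, and
\begin{equation}
\label{REP}
\eta^t(s)=[\Sigma(t)\eta_0](s)+u(t)-u((t-s)^+).
\end{equation}
\end{theorem}

Formula \eqref{REP} says that $\eta$ is the mild solution of the second equation:
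\begin{equation}
\label{MILD}
\eta^t=\Sigma(t)\eta_0+\int_0^t\Sigma(t-\tau)\pt u(\tau)\,\dd\tau.
\end{equation}
Relations involving $\ptt u$ are understood for almost every $t$. Along a solution we set
$$D(t)=\|G(u(t))\|_{-1}^2+\|\pt u(t)\|_1^2+\|\eta^t\|_\M^2.$$

\begin{proposition}
\label{INT}
If $\|z\|_\HH\leq R$, then
$$\|S(t)z\|_\HH+\|\ptt u(t)\|_1\leq C\qquad\text{and}\qquad\int_0^\infty D(t)\,\dd t\leq C.$$
\end{proposition}

\begin{proof}
Since $\Sigma(t)$ is a contraction semigroup, $T$ is dissipative, and so
$$\frac12\|\eta^t\|_\M^2\leq\frac12\|\eta_0\|_\M^2+\int_0^t\la\pt u,\bar\eta\ra_1\,\dd\tau.$$
This is immediate for classical solutions of the second equation, and extends to \eqref{MILD}
by approximating $\eta_0$ and the source $\pt u$.
We add it to the first equation of \eqref{EQ}, tested with $\pt u$ and integrated in time. The functional
$$\LL(t)=\frac1{\rho+2}\|\pt u\|_{L^{\rho+2}}^{\rho+2}+\frac12\|S(t)z\|_\HH^2+\la F(u),1\ra-\la h,u\ra$$
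then satisfies
$$\LL(t)+\int_0^t\|\pt u\|_1^2\,\dd\tau\leq\LL(0)\leq C.$$
By \eqref{DISS2} we have $\LL(t)\geq\frac\nu4\|S(t)z\|_\HH^2-c$. This bounds $S(t)z$ in $\HH$
and $\pt u$ in $L^2(\R^+;\Hs^1)$. From \eqref{MILD}, \eqref{SHIFT} and Young's
convolution inequality, $\eta$ is bounded in $L^2(\R^+;\M)$. Consequently, $y=\pt u+\bar\eta$
is bounded in both $L^\infty(\R^+;\Hs^1)$ and $L^2(\R^+;\Hs^1)$.

Next we test the first equation with $\ptt u$. Its first term gives a nonnegative contribution, whence
\begin{equation}
\label{UTT}
\|\ptt u\|_1^2\leq\|y\|_1^2-2\la G(u),\ptt u\ra.
\end{equation}
As $\|G(u)\|_{-1}\leq C$, it follows that $\|\ptt u\|_1\leq C$.
The map $t\mapsto G(u(t))\in\Hs^{-1}$ is Lipschitz continuous, with
$\|\pt G(u)\|_{-1}\leq C\|\pt u\|_1$ almost everywhere. Integrating \eqref{UTT} in time,
the last term by parts, we obtain
$$\int_0^t\|\ptt u\|_1^2\,\dd\tau\leq\int_0^t\big(\|y\|_1^2+C\|\pt u\|_1^2\big)\,\dd\tau
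-2\la G(u),\pt u\ra\Big|_0^t\leq C.$$
Finally, since $\rho\leq4$,
$$\big\||\pt u|^\rho\ptt u\big\|_{L^{6/5}}\leq c\big(1+\|\pt u\|_{L^6}^4\big)\|\ptt u\|_{L^6}\leq C\|\ptt u\|_1.$$
The equation itself now gives $\|G(u)\|_{-1}\leq C\|\ptt u\|_1+\|y\|_1$, and the
right-hand side is bounded in $L^2(\R^+)$.
\end{proof}

\section{Dissipativity}
\label{SecABS}

\begin{proposition}
\label{ABS}
The semigroup has a bounded absorbing set: for every $R$ there is $t_R$ such that
$\|S(t)z\|_\HH\leq c$ whenever $\|z\|_\HH\leq R$ and $t\geq t_R$.
\end{proposition}

\begin{proof}
Let $t_R$ be the bound on $\int_0^\infty D\,\dd t$ in Proposition~\ref{INT}.
Then $D(t_0)\leq1$ for some $t_0\in[0,t_R]$. At time $t_0$, \eqref{DISS1} and \eqref{DISS2} give
$$\nu\|u\|_1^2-2m_f|\Omega|\leq\la G(u)+h,u\ra\leq(1+\|h\|_{-1})\|u\|_1.$$
Thus $\|S(t_0)z\|_\HH\leq c$, and we apply Proposition~\ref{INT} to the datum $S(t_0)z$.
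\end{proof}

\section{Main Results}
\label{SecMR}

\noindent
For real $n\geq1$, let $P_n$ be the spectral projection of $A$ onto the
eigenvalues not exceeding $n^2$. It has finite rank on $\Hs^1$.
Functions of $A$ act on $\M$ pointwise in $s$, and on $\HH$ componentwise.
The central estimate is the following.

\begin{theorem}
\label{KEY}
There is $\omega>0$ such that, for all $\|z\|_\HH\leq R$, $n\geq1$ and $t\geq0$,
$$\|P_nS(t)z\|_{\HH^1}+n\|(I-P_n)S(t)z\|_\HH\leq C\big(1+n\e^{-\omega t}\big).$$
\end{theorem}

In particular, the choice $n=\e^{\omega t}$ places $S(t)z$ within distance $C\e^{-\omega t}$
of a ball of $\HH^1$ of radius $C$.

A global attractor is a compact set $\Att\subset\HH$ such that $S(t)\Att=\Att$ for all $t\geq0$
and ${\rm dist}_\HH(S(t)z,\Att)\to0$ as $t\to\infty$, uniformly for $z$ in bounded sets.
The two parts of Theorem~\ref{MAIN} both follow from Theorem~\ref{KEY}.

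\begin{theorem}
\label{EXIST}
For every $\rho\in[0,4]$, there is a global attractor $\Att$ for $S(t)$.
\end{theorem}

\begin{theorem}
\label{REG}
The set $\Att$ is a bounded subset of $\HH^1$.
\end{theorem}

\begin{remark}
As observed in \cite{CMP}, this regularity is the best possible. Indeed, along a trajectory in $\Att$
we have $D(t_j)\to0$ for some sequence $t_j$. By compactness, $\Att$ contains a point $(u^\star,0,0)$
with $Au^\star+f(u^\star)=h$. Since $u^\star\in\Hs^2\subset L^\infty(\Omega)$, we have $f(u^\star)\in\Hs^1$.
So an inclusion $\Att\subset\HH^{1+\eps}$ with $\eps\in(0,1]$ would force $h\in{\rm Dom}(A^{\eps/2})$.
\end{remark}

\section{The Key Estimate}
\label{SecKEY}

\noindent
Fix $n\geq1$ and define
$$J=\min\{A^{1/2},n\}=A^{1/2}P_n+n(I-P_n).$$
This operator has norm at most $n$ on every $\Hs^r$, and $\|Jg\|_{-1}\leq\|g\|$ for $g\in\Hs$. Moreover,
\begin{equation}
\label{NORM}
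\|Ju\|_1^2=\|P_nu\|_2^2+n^2\|(I-P_n)u\|_1^2,\qquad u\in\Hs^1.
\end{equation}
Theorem~\ref{KEY} therefore amounts to a bound on the continuous function
$$X(t)=\|JS(t)z\|_\HH.$$
We need a product inequality and a bound on the large values of $u$.

\begin{lemma}
\label{PROD}
For every $p\in\Hs$ and $u\in\Hs^1$,
$$\|J(pu^2)\|_{-1}\leq c\|p\|\|u\|_1\|Ju\|_1.$$
\end{lemma}

\begin{proof}
Let $w=P_nu$ and $v=u-w$, so that $u^2=w^2+(u+w)v$. By \eqref{AGMON} and the H\"older inequality,
\begin{align*}
\|J(pu^2)\|_{-1}&\leq\|pw^2\|+cn\|p(u+w)v\|_{L^{6/5}}\\
&\leq c\|p\|\big(\|w\|_1\|w\|_2+n\|u+w\|_1\|v\|_1\big).
\end{align*}
Now $\|w\|_1\leq\|u\|_1$, while $\|w\|_2$ and $n\|v\|_1$ are at most $\|Ju\|_1$ by \eqref{NORM}.
\end{proof}

Below, $\chi_E$ is the indicator function of a set $E\subset\Omega$.

\begin{lemma}
\label{TAIL}
If $\|z\|_\HH\leq R$ and $k\geq1$, then at every time
$$\|u\chi_{\{|u|>2k\}}\|_{L^6}^2\leq C(D+k^{-4}).$$
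\end{lemma}

\begin{proof}
The function $\phi=(|u|-k)^+\,{\rm sgn}\,u$ belongs to $\Hs^1$, and $\la Au,\phi\ra=\|\phi\|_1^2$.
By \eqref{DISS1} and \eqref{DISS2}, $f(y)y\geq-cy^2$ for $|y|\geq1$, so that $f(u)\phi\geq-c|u||\phi|$.
Hence
$$\|\phi\|_1^2=\la G(u)+h-f(u),\phi\ra\leq\|G(u)\|_{-1}\|\phi\|_1+C\|\phi\|.$$
Since $\|u\|_{L^6}\leq C$, the set $\{|u|>k\}$ has measure at most $Ck^{-6}$.
As $\phi$ vanishes outside this set, the H\"older inequality gives
$\|\phi\|\leq Ck^{-2}\|\phi\|_{L^6}\leq Ck^{-2}\|\phi\|_1$. Therefore
$$\|\phi\|_1\leq\|G(u)\|_{-1}+Ck^{-2}.$$
It remains to note that $|u|\leq2|\phi|$ wherever $|u|>2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{KEY}]
We regard \eqref{EQ} as a linear system with source
$$\gamma=h-f(u)-|\pt u|^\rho\ptt u\in L^\infty(\R^+;\Hs^{-1}).$$
By Lemma~\ref{LIN}, the underlying linear semigroup commutes with $J$ and has norm at most
$2\e^{-2\omega t}$. Applying $J$ to the variation of constants formula \eqref{DUH}, we get
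\begin{equation}
\label{XINT}
X(t)\leq2nR\e^{-2\omega t}+2\int_0^t\e^{-2\omega(t-\tau)}\|J\gamma(\tau)\|_{-1}\,\dd\tau.
\end{equation}
For $k\geq1$ we write $\gamma=g-pu^2-q(\pt u)^2$, where
\begin{gather*}
p=\frac{f(u)}{u^2}\,\chi_{\{|u|>2k\}},\qquad
q=|\pt u|^{\rho-2}\,\ptt u\,\chi_{\{|\pt u|>1\}},\\
g=h-f(u)\chi_{\{|u|\leq2k\}}-|\pt u|^\rho\,\ptt u\,\chi_{\{|\pt u|\leq1\}}.
\end{gather*}
By \eqref{GROW} we have $|p|\leq c|u|^3\chi_{\{|u|>2k\}}$, and $|q|\leq|\pt u|^2|\ptt u|$ because $\rho\leq4$.
Proposition~\ref{INT} and Lemma~\ref{TAIL} thus give $\|g\|\leq Ck^5$ and
\begin{align*}
\|p\|&\leq c\|u\chi_{\{|u|>2k\}}\|_{L^6}^3\leq C(D+k^{-4}),\\
\|q\|&\leq\|\pt u\|_{L^6}^2\|\ptt u\|_{L^6}\leq CD.
\end{align*}
Using Lemma~\ref{PROD} for $pu^2$ and for $q(\pt u)^2$, we find
$$2\|J\gamma\|_{-1}\leq C(D+k^{-4})X+Ck^5.$$
We now fix $k$, depending on $R$ but not on $n$, so that $Ck^{-4}\leq\omega$.
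Let $Y(t)$ be the right-hand side of \eqref{XINT}. Then $Y(0)=2nR$ and, since $X\leq Y$,
$$Y'+2\omega Y=2\|J\gamma\|_{-1}\leq(\omega+CD)Y+C$$
almost everywhere. As $\int_0^\infty D\,\dd t\leq C$, the Gronwall lemma yields
$$X(t)\leq Y(t)\leq C\big(1+n\e^{-\omega t}\big).$$
In view of \eqref{NORM}, this is the assertion.
\end{proof}

\section{Existence and Optimal Regularity of the Attractor}
\label{SecATT}

\noindent
We rely on the classical criterion (see \cite{LAD} or \cite[Chapter I]{TEM}): a semigroup of continuous
maps on a Banach space has a global attractor if it has a bounded absorbing set and
$S(t_j)z_j$ has a convergent subsequence whenever $z_j$ is bounded and $t_j\to\infty$.

\begin{proof}[Proof of Theorem~\ref{EXIST}]
By Proposition~\ref{ABS}, only the last condition has to be checked. Let $\|z_j\|_\HH\leq R$
and $t_j\to\infty$. Write $S(t)z_j=(u_j(t),\pt u_j(t),\eta_j^t)$ and
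$$U_j(s)=u_j((t_j-s)^+),\qquad s\geq0.$$
By Proposition~\ref{INT}, the maps $U_j:[0,\infty)\to\Hs^1$ are uniformly bounded and uniformly Lipschitz.
For every $s\geq0$ and $n\geq1$, Theorem~\ref{KEY} gives
$$\limsup_{j\to\infty}\big[\|(I-P_n)U_j(s)\|_1+\|(I-P_n)\pt u_j(t_j)\|_1\big]\leq\frac Cn.$$
Since $P_n$ has finite rank, the bounded sequences $U_j(s)$ and $\pt u_j(t_j)$ are precompact in $\Hs^1$.
By the Ascoli theorem we may pass to a subsequence along which $\pt u_j(t_j)$ converges in $\Hs^1$,
and so does $U_j(s)$ for every $s\geq0$. This includes $u_j(t_j)=U_j(0)$.
For the third component, \eqref{REP} reads
$$\eta_j^{t_j}=\Sigma(t_j)\eta_j^0+\big[U_j(0)-U_j(\cdot)\big].$$
The first term tends to zero in $\M$ by \eqref{SHIFT}. The second converges in $\M$ by dominated
convergence, because $\mu$ is summable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{REG}]
Let $R$ bound $\Att$ in $\HH$, and let $\zeta\in\Att$. For every $t\geq0$ we have $\zeta\in S(t)\Att$, so
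$$\|P_n\zeta\|_{\HH^1}\leq C\big(1+n\e^{-\omega t}\big)$$
by Theorem~\ref{KEY}. We let first $t\to\infty$ and then $n\to\infty$.
By monotone convergence, $\zeta\in\HH^1$ and $\|\zeta\|_{\HH^1}\leq C$.
\end{proof}

\section*{Appendix: Two Facts on Linear Semigroups}
\setcounter{equation}{0}
\setcounter{subsection}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

\subsection{A stability criterion}
The next lemma is the elementary case of Datko's theorem \cite{DAT}.

\begin{lemmaA}
\label{DATKO}
Let $V(t)$ be a strongly continuous semigroup of linear contractions on a Banach space.
Suppose there is $K>0$ such that $\int_0^\infty\|V(t)x\|^2\,\dd t\leq K$ whenever $\|x\|\leq1$.
Then $\|V(t)\|\leq2\e^{-\delta t}$ for some $\delta>0$.
\end{lemmaA}

\begin{proof}
The integrand is nonincreasing, so $t\|V(t)\|^2\leq K$. Hence $\|V(4K)\|\leq\frac12$,
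and the semigroup property gives $\|V(t)\|\leq2^{1-t/(4K)}$.
\end{proof}

\subsection{The linear problem}
For $\gamma\in L^1_{\rm loc}([0,\infty);\Hs^{-1})$, consider the system
$$A\ptt u+A(\pt u+\bar\eta)+Au=\gamma,\qquad\pt\eta=T\eta+\pt u,$$
with the second equation meant as \eqref{MILD}. For $\zeta=(u,\pt u,\eta)$ it reads
$$\pt\zeta=(0,0,T\eta)+B\zeta+(0,A^{-1}\gamma,0),\qquad B(u,v,\eta)=(v,-u-v-\bar\eta,v).$$
The operator $B$ is bounded on $\HH$, and it is dissipative because
$$\la B(u,v,\eta),(u,v,\eta)\ra_\HH=-\|v\|_1^2.$$
So the homogeneous system is a bounded dissipative perturbation of the one solved by the contraction
semigroup ${\rm diag}(I,I,\Sigma(t))$. It therefore generates a contraction semigroup $L(t)$ on $\HH$
(see \cite[Chapters 3 and 4]{PAZ}), and the solutions of the forced system are given by
\begin{equation}
\label{DUH}
\zeta(t)=L(t)\zeta(0)+\int_0^tL(t-\tau)\big(0,A^{-1}\gamma(\tau),0\big)\,\dd\tau.
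\end{equation}

\begin{lemmaA}
\label{LIN}
The semigroup $L(t)$ commutes with every bounded function of $A$,
and $\|L(t)\|\leq2\e^{-2\omega t}$ for some $\omega>0$.
\end{lemmaA}

\begin{proof}
A bounded function of $A$ commutes with $B$ and with $\Sigma(t)$, hence with $L(t)$.
A trajectory $L(t)z$ has $u\in C^2([0,\infty),\Hs^1)$ and solves \eqref{EQ} with the terms
$|\pt u|^\rho\ptt u$, $f(u)$ and $h$ deleted. The proof of Proposition~\ref{INT} applies to it,
with $G(u)=Au$ and $\LL(t)=\frac12\|L(t)z\|_\HH^2$.
In this case $D(t)=\|L(t)z\|_\HH^2$, so the bound on $\int_0^\infty D\,\dd t$ for $R=1$ is the hypothesis
of Lemma~\ref{DATKO}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMQ}
R.O. Ara\'ujo, T.F. Ma and Y. Qin,
{\it Long-time behavior of a quasilinear viscoelastic equation with past history},
J. Differential Equations {\bf 254} (2013), 4066--4087.

\bibitem{BL}
J. Bergh and J. L\"ofstr\"om,
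{\it Interpolation spaces. An introduction},
Springer, Berlin, 1976.

\bibitem{BK}
H. Brezis and T. Kato,
{\it Remarks on the Schr\"odinger operator with singular complex potentials},
J. Math. Pures Appl. {\bf 58} (1979), 137--151.

\bibitem{CCF}
M.M. Cavalcanti, V.N. Domingos Cavalcanti and J. Ferreira,
{\it Existence and uniform decay for a non-linear viscoelastic equation with strong damping},
Math. Methods Appl. Sci. {\bf 24} (2001), 1043--1053.

\bibitem{CKSTT}
J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao,
{\it Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation},
Math. Res. Lett. {\bf 9} (2002), 659--682.

\bibitem{CMMS}
M. Conti, T.F. Ma, E.M. Marchini and P.N. Seminario Huertas,
{\it Asymptotics of viscoelastic materials with nonlinear density and memory effects},
J. Differential Equations {\bf 264} (2018), 4235--4259.

\bibitem{WP}
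M. Conti, E.M. Marchini and V. Pata,
{\it A well posedness result for nonlinear viscoelastic equations with memory},
Nonlinear Anal. {\bf 94} (2014), 206--216.

\bibitem{CMP}
M. Conti, E.M. Marchini and V. Pata,
{\it Global attractors for nonlinear viscoelastic equations with memory},
arXiv:1309.4595 (2013).

\bibitem{CP}
M. Conti and V. Pata,
{\it On the regularity of global attractors},
Discrete Contin. Dyn. Syst. {\bf 25} (2009), 1209--1217.

\bibitem{DAF}
C.M. Dafermos,
{\it Asymptotic stability in viscoelasticity},
Arch. Rational Mech. Anal. {\bf 37} (1970), 297--308.

\bibitem{DAT}
R. Datko,
{\it Extending a theorem of A.M. Liapunov to Hilbert space},
J. Math. Anal. Appl. {\bf 32} (1970), 610--616.

\bibitem{KH}
A.Kh. Khanmamedov,
{\it Global attractors for strongly damped wave equations with displacement dependent
damping and nonlinear source term of critical exponent},
arXiv:1003.4760 (2010).

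\bibitem{LAD}
O. Ladyzhenskaya,
{\it Attractors for semigroups and evolution equations},
Cambridge University Press, Cambridge, 1991.

\bibitem{PZ}
V. Pata and S. Zelik,
{\it Smooth attractors for strongly damped wave equations},
Nonlinearity {\bf 19} (2006), 1495--1506.

\bibitem{PZU}
V. Pata and A. Zucchi,
{\it Attractors for a damped hyperbolic equation with linear memory},
Adv. Math. Sci. Appl. {\bf 11} (2001), 505--529.

\bibitem{PAZ}
A. Pazy,
{\it Semigroups of linear operators and applications to partial differential equations},
Springer, New York, 1983.

\bibitem{ST}
G. Stampacchia,
{\it Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre
\`a coefficients discontinus},
Ann. Inst. Fourier (Grenoble) {\bf 15} (1965), 189--258.

\bibitem{TEM}
R. Temam,
{\it Infinite-dimensional dynamical systems in mechanics and physics},
2nd ed., Springer, New York, 1997.

\end{thebibliography}

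\end{document}
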